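# Tensor Categories with the Fusion Rules of GL(m|n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a tensor category which has the Grothendieck ring of the supergroup GL$(m|n)$ and is generated by the object $X$ corresponding to the standard representation. We prove that it is the comodule category of a standard quantum supergroup GL$_q(m|n)$. No braiding, fibre functor or semisimplicity is assumed. For $m=n$ we require $X\otimes X$ to be decomposable, and for $m=n=1$ this cannot be omitted. The proof recovers the quantum group from the quantum semi-group by a categorical localization. The same method shows that a Hecke operator is closed if and only if its Poincaré series is reciprocal.

## 1. Introduction

A Hecke symmetry $R$ determines a bialgebra $E_R$ and a Hopf algebra $H_R$. For even $R$, Phung Ho Hai [H1] proved that the category of $H_R$-comodules depends only on the parameter $q$ and the rank of $R$. He proposed to regard this category as the quantum group, and Hecke symmetries as its realizations. A theorem of Kazhdan and Wenzl [KW] supports this view: the category can be recognized from its fusion rules, with no operator $R$ given in advance.

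Hai later extended the first statement to all Hecke symmetries, the rank being replaced by a birank $(m,n)$ [H3]. To our knowledge the second statement has not been extended. The difficulty is that for $mn\neq0$ the category is not semisimple. The later reconstruction theorems known to us assume semisimplicity, both for categories [TW, MW, CGY] and for Hopf algebras [Oh, Mr].

In this work we prove the reconstruction theorem for every birank (Theorem 3.1.1). For $n=0$ it shows that semisimplicity in the Kazhdan–Wenzl theorem for GL$(m)$ is a consequence of the fusion rules. It also shows that the Hopf algebras of representation type GL$(m|n)$ are of the form $H_R$ (Corollary 3.4.1).

For even $R$ one obtains $H_R$ from $E_R$ by inverting the quantum determinant. In general there is no polynomial determinant to invert. Our substitute is a category of quotients, which recovers a whole tensor category from a semisimple "dense" subcategory (Theorem 2.2.2). It also gives a numerical criterion for a Hecke operator to be closed (Theorem 4.1.1), extending Gurevich's criterion for even operators [Gu].

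The derivation of the Hecke relation from the cube of the generator is due to Kazhdan and Wenzl. Tensoring with large objects in order to split morphisms is an idea from [H3] and from the theory of abelian envelopes [EHS, Co]. Our category of quotients imitates Utumi's ring of quotients.

We do not classify the Hecke symmetries themselves, and we do not know whether the extra hypothesis is needed when $m=n>1$.

Section 2 contains the localization theorem, Section 3 the reconstruction, and Section 4 the criterion for closedness. Facts about Hecke algebras and Schur functions are collected in the Appendix.

*Notation.* The field $\mathbb K$ is algebraically closed of characteristic zero. Put $[k]=1+q+\dots+q^{k-1}$. We call $q\in\mathbb K^\times$ *admissible* if $[k]\ne0$ for all $k\geq1$, that is, if $q=1$ or $q$ is not a root of unity.

Tensor categories are as in [EGNO]: abelian, locally finite and rigid, with $\operatorname{End}(\mathbf 1)=\mathbb K$. We treat them as strict. Tensoring with a non-zero object is exact and faithful. The left dual $Y^*$ comes with $\mathrm{ev}:Y^*\otimes Y\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to Y\otimes Y^*$. The right dual is ${}^*Y$. A category is *generated* by $X$ if each object is a subquotient of a finite direct sum of tensor products of $X$ and $X^*$.

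For a simple object $L$, let $I_L$ be its injective hull in the ind-completion and put $M_L(Y)=\operatorname{Hom}(Y,I_L)^*$. This functor is exact, and $\dim M_L(Y)$ is the multiplicity of $L$ in $Y$. A morphism killed by every $M_L$ is zero.

Let $\Gamma$ be the set of partitions with $\lambda_{m+1}\le n$. Let $\Gamma_k\subset\Gamma$ be defined by $\lambda_m\ge n+k$ and $\lambda'_n\ge m+k$, a condition being omitted when its subscript is $0$. We write $\mu\nearrow\lambda$ if $\mu$ is $\lambda$ with one box removed.

## 2. The Quantum Group as a Localization of the Quantum Semi-group

### 2.1. Hecke Operators and Polynomial Categories

Let $X$ be an object of a tensor category. The *mate* of $f\in\operatorname{End}(X\otimes X)$ is
$$f^\sharp=(\mathrm{ev}\otimes1\otimes1)(1\otimes f\otimes1)(1\otimes1\otimes\mathrm{coev}):X^*\otimes X\to X\otimes X^*.$$
The map $f\mapsto f^\sharp$ is bijective, and $1^\sharp=\mathrm{coev}\circ\mathrm{ev}$.

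A *Hecke operator* on $X$ is a solution $R\in\operatorname{End}(X\otimes X)$ of the braid relation with $(R-q)(R+1)=0$. It is *closed* if $R^\sharp$ is invertible. It defines an action of the Hecke algebra $\mathcal H_k$ on $X^{\otimes k}$. For admissible $q$, let $S_\lambda X$ be the image of a primitive idempotent of type $\lambda$. By A.1, the map $s_\lambda\mapsto[S_\lambda X]$ is a ring homomorphism from symmetric functions to the Grothendieck ring.

Let $J_k\subset\mathcal H_k$ be the sum of the blocks with $\lambda\notin\Gamma$. Consider the monoidal category with objects $0,1,2,\ldots$, endomorphism algebras $\mathcal H_k/J_k$, and no other non-zero morphisms. Its completion under direct sums and summands is a semisimple monoidal category $\mathcal P_q(m|n)$.

Now let $R$ be a Hecke operator with admissible $q$ on a finite-dimensional space $V\neq0$. By [H2] (see also [Da]), its *Poincaré series* has the form
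$$\sum_k\dim(S_{(1^k)}V)\,t^k=\frac{\prod_{i=1}^m(1+x_it)}{\prod_{j=1}^n(1-y_jt)},\qquad x_i,y_j>0.\tag{1}$$
The pair $(m,n)$ is the *birank* of $R$. One has $\dim S_\lambda V=s_\lambda(x|y)$, which is non-zero exactly for $\lambda\in\Gamma$.

A closed Hecke operator on a vector space is a *Hecke symmetry*. For a Hecke symmetry, each of the multisets $\{x_i\}$ and $\{y_j\}$ is stable under inversion [DH]. The standard symmetry $R_{m|n}$ of [H1, §2.2] has $x_i=y_j=1$. We write $\mathcal D_q(m|n)$ for the category of finite-dimensional comodules of its Hopf algebra.

### 2.2. Dense Subcategories

**Definition 2.2.1.** A full monoidal subcategory $\mathcal P$ of a tensor category $\mathcal C$ is *dense* if:

- it consists of semisimple objects and is closed under direct sums and subobjects;
- for each $Y\in\mathcal C$ there is $0\ne P\in\mathcal P$ with $Y\otimes P\in\mathcal P$.

**Theorem 2.2.2.** *Let $\mathcal P\subset\mathcal C$ and $\mathcal P'\subset\mathcal C'$ be dense. Every monoidal equivalence $\mathcal P\to\mathcal P'$ extends to a monoidal equivalence $\mathcal C\to\mathcal C'$. A tensor functor $\mathcal C\to\mathcal C'$ which restricts to an equivalence $\mathcal P\to\mathcal P'$ is an equivalence.*

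*Proof.* We construct a monoidal category $Q(\mathcal P)$ from $\mathcal P$ alone and show that $\mathcal C\simeq Q(\mathcal P)$.

By an *ideal* we mean a non-zero full subcategory $\mathcal I\subset\mathcal P$, closed under direct sums and summands, with $\mathcal I\otimes\mathcal P\subset\mathcal I$. For example, $\mathcal I_Y=\{P\in\mathcal P: Y\otimes P\in\mathcal P\}$ is an ideal. For $U\ne0$, the evaluation $\varepsilon_U:U\otimes{}^*U\to\mathbf 1$ is an epimorphism.

*Step 1. Given $P\in\mathcal P$ and an ideal $\mathcal I$, there is $0\neq Z\in\mathcal P$ with $P\otimes Z\in\mathcal I$.*

Take $0\ne U\in\mathcal I$ and choose $Z\neq0$ with ${}^*U\otimes P\otimes Z\in\mathcal P$. The object $U\otimes({}^*U\otimes P\otimes Z)$ lies in $\mathcal I$ and maps onto $P\otimes Z$. This epimorphism splits, which proves the claim. In particular, a finite intersection of ideals is an ideal.

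*Step 2. The category $Q(\mathcal P)$.*

An object is a right $\mathcal P$-module functor $\Phi:\mathcal I\to\mathcal P$ defined on some ideal. Thus $\Phi$ is linear and carries coherent natural isomorphisms $\Phi(P\otimes Z)\cong\Phi(P)\otimes Z$.

A morphism is a natural transformation of module functors defined on some ideal. Two morphisms are identified if they agree on a smaller ideal.

The tensor product is composition. By Step 1, the objects $P$ for which $\Psi(P)$ is defined and lies in a given ideal form an ideal. Hence composites of functors, and horizontal composites of morphisms, are defined on ideals.

We obtain a monoidal functor
$$\Lambda:\mathcal C\to Q(\mathcal P),\qquad Y\mapsto\big(Y\otimes-:\mathcal I_Y\to\mathcal P\big).$$
It is faithful, because tensoring with a non-zero object is faithful.

*Step 3. $\Lambda$ is full.*

Let $\theta_P:Y\otimes P\to Y'\otimes P$ be a morphism of module functors on $\mathcal I$. Take $0\ne U\in\mathcal I$ and put
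$$\psi=(1\otimes\varepsilon_U)(\theta_U\otimes1):Y\otimes U\otimes{}^*U\to Y'.$$
For $Z\in\mathcal I\cap\mathcal I_{{}^*U}$, naturality with respect to $\varepsilon_U\otimes1_Z$ gives
$$\psi\otimes1_Z=\theta_Z\,(1\otimes\varepsilon_U\otimes1_Z).$$
Taking $Z\neq0$, we see that $\psi$ vanishes on $Y\otimes\operatorname{Ker}\varepsilon_U$. So $\psi=g(1\otimes\varepsilon_U)$ for some $g:Y\to Y'$. The same equation then gives $\theta_Z=g\otimes1_Z$ for all these $Z$.

*Step 4. $\Lambda$ is essentially surjective.*

Let $\Phi$ be defined on $\mathcal I$. Choose non-zero $U,U'\in\mathcal I$ with ${}^*U\otimes U'\in\mathcal P$. Put $T=U\otimes{}^*U$ and $T'=U'\otimes{}^*U'$. Since the tensor product is exact, so is the sequence
$$T\otimes T'\xrightarrow{\ (1\otimes\varepsilon_{U'},\,-\varepsilon_U\otimes1)\ }T\oplus T'\xrightarrow{\ \varepsilon_U+\varepsilon_{U'}\ }\mathbf 1\to0.\tag{2}$$
Let $\gamma$ be the composite
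$$\Phi(U)\otimes({}^*U\otimes U')\cong\Phi(U\otimes{}^*U\otimes U')\xrightarrow{\ \Phi(\varepsilon_U\otimes1)\ }\Phi(U').$$
Define $Y\in\mathcal C$ as the cokernel of
$$\delta=(1\otimes\varepsilon_{U'},\,-\gamma\otimes1):\ \Phi(U)\otimes{}^*U\otimes T'\to\big(\Phi(U)\otimes{}^*U\big)\oplus\big(\Phi(U')\otimes{}^*U'\big).$$

Let $Z\in\mathcal I\cap\mathcal I_{{}^*U}\cap\mathcal I_{{}^*U'}$. Tensoring (2) on the right by $Z$ gives an exact sequence in $\mathcal I$. Its objects are semisimple, so $\Phi$ preserves its exactness. The module structure of $\Phi$ identifies the image of its first arrow under $\Phi$ with $\delta\otimes1_Z$. Therefore $Y\otimes Z\cong\Phi(Z)$. This isomorphism is natural in $Z$ and compatible with right multiplication, so $\Lambda(Y)\cong\Phi$.

Thus $\Lambda$ is an equivalence. A monoidal equivalence $G:\mathcal P\to\mathcal P'$ induces an equivalence $Q(G)$ which takes $P\otimes-$ to $GP\otimes-$. This proves the first assertion. If $G$ is the restriction of a tensor functor $\widetilde G$, the isomorphisms $\widetilde G(Y\otimes P)\cong\widetilde GY\otimes GP$ give $\Lambda'\widetilde G\cong Q(G)\Lambda$. This proves the second. ∎

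### 2.3. The Comodules of $H_R$

**Lemma 2.3.1.** *Let $\mathcal C$ be generated by an object $X$ with a Hecke operator whose parameter is admissible. Suppose that the $S_\lambda X$, $\lambda\in\Gamma$, are simple and pairwise non-isomorphic, and that the other $S_\lambda X$ vanish. Then:*

(i) *The direct sums of the $S_\lambda X$ form a monoidal subcategory $\mathcal P\simeq\mathcal P_q(m|n)$.*

(ii) *For $\lambda\in\Gamma$ there is an epimorphism $X^*\otimes S_\lambda X\to\bigoplus_{\mu\nearrow\lambda}S_\mu X$.*

(iii) *If this is an isomorphism for all $\lambda\in\Gamma_1$, then $\mathcal P$ is dense.*

*Proof.* The hypothesis gives $\operatorname{End}(X^{\otimes k})=\mathcal H_k/J_k$, and there are no non-zero morphisms between different powers. This is (i).

For $\mu\nearrow\lambda$ we have
$$\operatorname{Hom}(X^*\otimes S_\lambda X,S_\mu X)=\operatorname{Hom}(S_\lambda X,X\otimes S_\mu X)\ne0.$$
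The targets are distinct simple objects, whence (ii).

In case (iii), left multiplication by $X$ or $X^*$ takes a sum of objects indexed by $\Gamma_k$, $k\geq1$, to a sum indexed by $\Gamma_{k-1}$. So $Y\otimes S_\lambda X\in\mathcal P$ if $Y$ is a word of length at most $k$ in $X,X^*$ and $\lambda\in\Gamma_k$. This property passes to direct sums and subquotients of such words. ∎

**Proposition 2.3.2.** *Let $R$ be a Hecke symmetry of birank $(m,n)$ on $V$. The $E_R$-comodules form a dense subcategory, equivalent to $\mathcal P_q(m|n)$, of the category of finite-dimensional $H_R$-comodules. For $\lambda\in\Gamma_1$, both $V^*\otimes S_\lambda V$ and $S_\lambda V\otimes V^*$ are isomorphic to $\bigoplus_{\mu\nearrow\lambda}S_\mu V$.*

*Proof.* By [H1, §2.1], the category is braided, rigid and generated by $V$. The non-zero $S_\lambda V$ are the distinct simple $E_R$-comodules, and $E_R\to H_R$ is injective [H1, §2.3]. So Lemma 2.3.1 applies. Since
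$$\dim V=\sum x_i+\sum y_j=\sum x_i^{-1}+\sum y_j^{-1},$$
formula (6) of the Appendix shows that the epimorphism in (ii) is bijective for $\lambda\in\Gamma_1$. The braiding gives the statement about $S_\lambda V\otimes V^*$. ∎

Together with Theorem 2.2.2, this recovers the monoidal equivalence of [H3].

## 3. Structure of a Tensor Category of Type GL(m|n)

### 3.1. The Fusion Rules

Assume $m\ge1$ and $m+n\ge2$. The first condition costs nothing, since $m$ and $n$ may be interchanged.

Consider the finite-dimensional representations of GL$(m|n)$ whose parity is given by the action of $\operatorname{diag}(1_m,-1_n)$. A tensor category $\mathcal C$ *has the fusion rules of* GL$(m|n)$ if its Grothendieck ring is identified with theirs, compatibly with the classes of simple objects and with duality. Let $X$ be the simple object corresponding to the standard representation.

**Theorem 3.1.1.** *Let $\mathcal C$ have the fusion rules of GL$(m|n)$ and be generated by $X$. If $m=n$, assume that $X\otimes X$ is decomposable. Then, for some admissible $q$, there is a monoidal equivalence*
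$$\mathcal C\simeq\mathcal D_q(m|n)$$
*taking $X$ to the fundamental comodule. The pair $(\mathcal C,X)$ determines $q$ up to inversion. In particular, $\mathcal C$ admits a braiding and a fibre functor.*

If $\mathcal C$ is not generated by $X$, the theorem describes the subcategory which $X$ generates. This restriction is unavoidable, since GL$(m|n)\times\mathbb G_a$ has the same fusion rules. We neither use nor reprove the converse statement about the characters of $\mathcal D_q(m|n)$; for generic $q$ see [Ge].

Besides $X^{**}\cong X$, we use only the following properties of the ring [BR, Ka].

**(F1)** There are pairwise non-isomorphic simple objects $L_\lambda$, $\lambda\in\Gamma$, with $L_{(1)}=X$. Putting $L_\lambda=0$ for $\lambda\notin\Gamma$, the map $s_\lambda\mapsto[L_\lambda]$ is a ring homomorphism.

**(F2)** For $\lambda\in\Gamma_1$ one has $[X^*][L_\lambda]=\sum_{\mu\nearrow\lambda}[L_\mu]$. This is the character identity (6).

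**(F3)** The objects $X\otimes X^*$ and $X^*\otimes X$ have the following composition factors:

- $\mathbf 1,A$ if $m\ne n$;
- $\mathbf 1,\mathbf 1,A$ if $m=n>1$;
- $\mathbf 1,\mathbf 1,\chi,\chi^*$ if $m=n=1$.

Here $A\not\cong\mathbf 1$ is self-dual. The products of $X$ with $\chi$ or $\chi^*$, in either order, are simple and not isomorphic to $X$.

Our assumptions ensure that $(k)$ and $(k,1)$ lie in $\Gamma$ for all $k\ge1$. We write $M_\lambda$ for the functor $M_{L_\lambda}$.

### 3.2. The Tensor Square

**Lemma 3.2.1.**

(i) $X\otimes X\cong L_{(2)}\oplus L_{(1,1)}$.

(ii) *If $f\in\operatorname{End}(X\otimes X)$ is not a scalar, every composition factor of $\operatorname{Coker}f^\sharp$ is $\mathbf 1$.*

*Proof.* Put $E=X\otimes X^*$ and $E'=X^*\otimes X$. Both are self-dual, because $X^{**}\cong X$. The spaces $\operatorname{Hom}(\mathbf 1,E)$ and $\operatorname{Hom}(E',\mathbf 1)$ are one-dimensional.

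Suppose a self-dual simple object has multiplicity one in $E$ and is a subobject or a quotient of $E$. By duality it is both, and so it is a direct summand. The same holds for $E'$.

If $m\ne n$, it follows that $E\cong E'\cong\mathbf 1\oplus A$. Hence $\operatorname{End}(X\otimes X)\cong\operatorname{Hom}(E',E)$ has dimension two. Since $X\otimes X$ has two non-isomorphic composition factors, it splits. If $m=n$, it splits by hypothesis. This proves (i), and $\dim\operatorname{Hom}(E',E)=2$ in all cases.

Let $I$ be the image of $f^\sharp$. Then $I\neq0$. Also $I\not\cong\mathbf 1$, for otherwise $f^\sharp$ would be proportional to $1^\sharp$. If $m\ne n$, this already shows that $I$ contains $A$.

Let $m=n>1$, and suppose $A$ is not a factor of $I$. Then $I$ has two factors, both $\mathbf 1$, and $\operatorname{Ker}f^\sharp\cong A\cong\operatorname{Coker}f^\sharp$. Thus $A$ splits off from both objects, and $E'\cong I\oplus A\cong E$. As $\dim\operatorname{End}(I)\ge2$, we get $\dim\operatorname{Hom}(E',E)\ge3$, a contradiction.

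Let $m=n=1$. For $Z=\chi$ or $\chi^*$ we have
$$\operatorname{Hom}(Z,E)=\operatorname{Hom}(Z\otimes X,X)=0,\qquad\operatorname{Hom}(E',Z)=\operatorname{Hom}(X,X\otimes Z)=0.$$
By self-duality, all simple subobjects and quotients of $E$ and $E'$ are $\mathbf 1$. The same is then true of $I$. Since $I\not\cong\mathbf 1$, it contains both factors $\mathbf 1$. So $E/I$ has no simple quotient, and $E/I=0$. ∎

The next lemma will exclude all degenerate values of the parameter.

**Lemma 3.2.2.** *Let $K,L,Y$ be simple with $K\not\cong L$. Let $j:K\to X\otimes Y$ and $\pi:X\otimes Y\to L$ be non-zero. If $f\in\operatorname{End}(X\otimes X)$ is not a scalar, then*
$$(1\otimes\pi)(f\otimes1)(1\otimes j):X\otimes K\to X\otimes L$$
*is non-zero.*

*Proof.* The morphism $j^\flat=(\mathrm{ev}\otimes1)(1\otimes j):X^*\otimes K\to Y$ is non-zero, hence an epimorphism. So
$$\varphi=\pi(1\otimes j^\flat):X\otimes X^*\otimes K\to L$$
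is non-zero. Under adjunction, the morphism in the statement corresponds to $\varphi(f^\sharp\otimes1_K)$.

If this vanished, $\varphi$ would factor through $(\operatorname{Coker}f^\sharp)\otimes K$. By Lemma 3.2.1, all composition factors of that object are $K$. It therefore has no non-zero morphism to $L$. ∎

### 3.3. The Hecke Operator

Let $e$ be the projection of $X\otimes X$ onto $L_{(1,1)}$. Let $e_i$ denote $e$ acting on the factors $i,i+1$ of a tensor power. Let $Y_k\subset X^{\otimes k}$ be the common kernel of $e_1,\dots,e_{k-1}$.

**Lemma 3.3.1.** *For every $k\ge2$ one has $X\otimes Y_{k-1}=Y_k\oplus B_k$, with $Y_k\cong L_{(k)}$ and $B_k\cong L_{(k-1,1)}$. Let $c_k$ be the diagonal block on $X\otimes Y_k$ of the endomorphism $e\otimes1$ of*
$$X\otimes X\otimes Y_{k-1}=(X\otimes Y_k)\oplus(X\otimes B_k).\tag{3}$$
*Then $c_k$ is zero on $Y_{k+1}$ and is a scalar $a_k\ne0,1$ on $B_{k+1}$.*

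*Proof.* The decomposition for $k=2$ is Lemma 3.2.1. Assume it for $k$.

By (F1), the two summands in (3) have exactly one common composition factor, $L_{(k,1)}$, and it occurs once in each. The image of $e\otimes1$ has class $[L_{(k,1)}]+[L_{(k-1,1,1)}]$. Hence $e\otimes1$ induces an idempotent of rank one on the plane obtained by applying $M_{(k,1)}$ to (3).

Let $a_k$ and $1-a_k$ be its diagonal entries. The product of its off-diagonal entries is $a_k(1-a_k)$. By Lemma 3.2.2, both off-diagonal blocks of $e\otimes1$ in (3) are non-zero. They can be non-zero only on $M_{(k,1)}$. Therefore $a_k\ne0,1$.

The factors of $X\otimes Y_k$ are $L_{(k+1)}$ and $L_{(k,1)}$. On their multiplicity spaces $c_k$ acts by $0$ and $a_k$ respectively. So $c_k/a_k$ is an idempotent, and it splits $X\otimes Y_k$ into these two simple objects.

The first of them is killed by $e_1$, since it is not a factor of the image of $e\otimes1$. The second is not killed by $e_1$. Hence the first is $Y_{k+1}$, and we call the second $B_{k+1}$. ∎

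**Proposition 3.3.2.** *There is an admissible $q$ such that $R=q-(1+q)e$ is a Hecke operator on $X$. For this operator, $S_\lambda X\cong L_\lambda$ for all $\lambda$.*

*Proof.* The class of $X^{\otimes3}$ is $[L_{(3)}]+2[L_{(2,1)}]+[L_{(1^3)}]$. The images of $e_1$ and $e_2$ both have class $[L_{(2,1)}]+[L_{(1^3)}]$. Thus $e_1=e_2=0$ on $M_{(3)}$, and $e_1=e_2=1$ on $M_{(1^3)}$ when that factor is present.

On the plane $M_{(2,1)}(X^{\otimes3})$, the operators $e_1,e_2$ are idempotents of rank one. Let $z$ be the trace of $e_1e_2$ there. Then $z=1-a_2\ne0$. Checking on each multiplicity space gives
$$e_1e_2e_1-ze_1=e_2e_1e_2-ze_2.\tag{4}$$

Choose $q$ with $z(1+q)^2=q$. Then $q\ne0,-1$, and $(R-q)(R+1)=0$. Expanding, $R_1R_2R_1-R_2R_1R_2$ equals $-(1+q)^3$ times the difference of the two sides of (4). So $R$ is a Hecke operator.

We have $[2]\neq0$. Suppose $[k]!\ne0$ for some $k\ge2$. The symmetrizer $p$ of the last $k$ factors projects $X^{\otimes(k+1)}$ onto $X\otimes Y_k$. It kills $X\otimes B_k$, since $\operatorname{Hom}(B_k,Y_k)=0$. By (5), the element $N_{k+1}$ acts on $X\otimes Y_k$ as
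$$[k]!\,\big([k+1]-[2][k]\,c_k\big).$$
Its image lies in $Y_{k+1}$, so it kills $B_{k+1}$. Hence $[k+1]=[2][k]a_k\ne0$. By induction, $q$ is admissible.

Finally, $S_{(k)}X=Y_k\cong L_{(k)}$. The homomorphisms $s_\lambda\mapsto[S_\lambda X]$ and $s_\lambda\mapsto[L_\lambda]$ agree on the generators $s_{(k)}$, so they are equal. An object with the class of a simple object is isomorphic to it, and an object of class zero is zero. ∎

### 3.4. The Reconstruction

*Proof of Theorem 3.1.1.* By Proposition 3.3.2, Lemma 2.3.1 applies to $\mathcal C$. By (F2), its epimorphism (ii) is an isomorphism for $\lambda\in\Gamma_1$. Thus $\mathcal C$ has a dense subcategory equivalent to $\mathcal P_q(m|n)$. By Proposition 2.3.2, so does $\mathcal D_q(m|n)$. Theorem 2.2.2 gives the equivalence, and it takes $R$ to $R_{m|n}$.

The number $z=q/(1+q)^2$ is a trace formed from the decomposition of $X\otimes X$. It is unchanged if $e$ is replaced by $1-e$. So it depends only on $(\mathcal C,X)$, and it determines $q$ up to inversion. ∎

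**Corollary 3.4.1.** *Let $H$ be a Hopf algebra with bijective antipode whose category of finite-dimensional comodules satisfies the hypotheses of Theorem 3.1.1. Then $H\cong H_R$ for a Hecke symmetry $R$ of birank $(m,n)$ on $X$.*

*Proof.* The operator $R$ of Proposition 3.3.2 has birank $(m,n)$. It is closed, because the equivalence takes it to $R_{m|n}$.

Since $R$ is $H$-colinear, the coefficients of $X$ define a bialgebra map $E_R\to H$. This extends to the Hopf envelope $H_R$. The induced functor on comodules is an equivalence between the two dense subcategories, hence an equivalence by Theorem 2.2.2. It commutes with the forgetful functors, so $H_R\to H$ is an isomorphism. ∎

### 3.5. The Case $m=n=1$

**Proposition 3.5.1.** *There is a tensor category with the fusion rules of GL$(1|1)$, generated by $X$, in which $X\otimes X$ is indecomposable.*

*Proof.* Let $u^+,u^-$ be the odd root vectors of $\mathfrak g=\mathfrak{gl}(1|1)$, of weights $\alpha,-\alpha$. Adjoin to $U(\mathfrak g)$ an even element $\xi$, subject only to having weight $2\alpha$. Put
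$$\Delta\xi=\xi\otimes1+1\otimes\xi+u^+\otimes u^+,\qquad\varepsilon(\xi)=0,\qquad S\xi=-\xi.$$
Since $u^+$ is primitive with square zero, this defines a Hopf superalgebra. Regard the simple representations of GL$(1|1)$ as modules with $\xi=0$. Let $\mathcal C$ be generated by the standard one, $X$.

Let $L,L'$ be simple representations; their dimensions are one or two. If either has dimension one, $\xi$ vanishes on $L\otimes L'$. Otherwise $\xi$ maps the lowest weight line onto the highest weight line $\mathbb Kv$, and kills the other weight spaces.

In that case the $\mathfrak g$-submodule $N$ spanned by $v$ and $u^-v$ is killed by $\xi$ and contains its image. So $\xi$ vanishes on $N$ and on the quotient by $N$. The composition factors of $L\otimes L'$ are therefore the classical ones, and $\mathcal C$ has the required fusion rules.

As a $\mathfrak g$-module, $X\otimes X$ is the sum of two non-isomorphic simple modules. The element $\xi$ maps one of them non-trivially into the other. Hence $X\otimes X$ is indecomposable in $\mathcal C$. ∎

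## 4. A Criterion for Closedness

### 4.1. The Rank of the Mate

Gurevich [Gu] proved that a Hecke operator whose exterior algebra has a one-dimensional top component is closed; see also [Sk]. We extend this to every birank.

**Theorem 4.1.1.** *Let $R$ be a Hecke operator with admissible parameter on a space $V$ of dimension $d>0$. With the notation (1), put $d'=\sum x_i^{-1}+\sum y_j^{-1}$. Then*
$$\operatorname{rank}R^\sharp\ge dd'.$$
*In particular $d'\le d$, and the following are equivalent:*

(i) *$R$ is closed;*

(ii) *$d'=d$;*

(iii) *the multisets $\{x_i\}$ and $\{y_j\}$ are stable under inversion.*

*Proof.* Let $X$ be the fundamental object of $\mathcal D_q(m|n)$, let $R_0$ be its Hecke operator, and let $\mathcal P$ be the dense subcategory. Since $S_\lambda V=0$ for $\lambda\notin\Gamma$, there is a monoidal functor $F$ from $\mathcal P$ to vector spaces with $F(X)=V$ and $F(R_0)=R$.

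Let $P\neq0$ be a sum of objects $S_\lambda X$ with $\lambda\in\Gamma_1$. The object $X\otimes P$ is of the same kind. By Proposition 2.3.2 and (6),
$$X^*\otimes P\in\mathcal P,\qquad\dim F(X^*\otimes P)=d'\dim F(P).$$
The morphism $\eta_P=\mathrm{coev}\otimes1:P\to X\otimes(X^*\otimes P)$ belongs to $\mathcal P$. So $F(\eta_P)$ corresponds to a linear map
$$\alpha_P:V^*\otimes F(P)\to F(X^*\otimes P).$$

We claim that $\alpha_P$ is onto. Take $Z=S_\lambda X$ with $\lambda\in\Gamma_1$, so that $Z\otimes X^*\in\mathcal P$. The composite
$$(Z\otimes X^*)\otimes P\xrightarrow{\,1\otimes\eta_P\,}(Z\otimes X^*)\otimes X\otimes(X^*\otimes P)\xrightarrow{\,(1\otimes\mathrm{ev})\otimes1\,}Z\otimes(X^*\otimes P)$$
is the identity. Each arrow is a tensor product of morphisms of $\mathcal P$. Applying $F$, we get an isomorphism onto $F(Z)\otimes F(X^*\otimes P)$ whose image lies in $F(Z)\otimes\operatorname{Im}\alpha_P$. Since $F(Z)\ne0$, the claim follows.

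The definition of the mate gives the following equation in $\mathcal P$:
$$(1_X\otimes R_0^\sharp\otimes1_P)\,\eta_{X\otimes P}=(R_0\otimes1)(1_X\otimes\eta_P).$$
Apply $F$ and contract the first tensor factor with $V^*$. The result is
$$F(R_0^\sharp\otimes1_P)\,\alpha_{X\otimes P}=(1_V\otimes\alpha_P)(R^\sharp\otimes1_{F(P)}).$$
Since $R_0^\sharp$ is invertible and $\alpha_{X\otimes P}$ is onto, the left side has rank $dd'\dim F(P)$. The right side has rank at most $(\operatorname{rank}R^\sharp)\dim F(P)$. This proves the inequality.

As $\operatorname{rank}R^\sharp\le d^2$, we obtain $d'\le d$, and (ii) implies (i). The implication from (i) to (iii) is the theorem of [DH]. Finally, (iii) implies (ii) because $d=\sum x_i+\sum y_j$. ∎

*Remark.* It follows that an integral series of the form (1) need not be a Poincaré series. For example,
$$\frac{1+5t+6t^2+t^3}{1-t}$$
has the form (1), with $x_i=4\cos^2(i\pi/7)$ for $i=1,2,3$. Here $d=6$ and $d'=7$, so no Hecke operator with admissible parameter has this series.

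## Appendix. Hecke Algebras and Hook Schur Functions

**A.1. The Hecke Algebras.** The algebra $\mathcal H_k$ has generators $T_1,\dots,T_{k-1}$, satisfying the braid relations and $(T_i-q)(T_i+1)=0$, and a basis $T_w$, $w\in\mathfrak S_k$. For admissible $q$ it is split semisimple, with blocks indexed by the partitions of $k$. The partition $(k)$ corresponds to $T_i\mapsto q$. Induction from $\mathcal H_k\otimes\mathcal H_l$ follows the Littlewood–Richardson rule [DJ, H1].

Put $N_k=\sum_{w\in\mathfrak S_k}T_w$, so that $T_iN_k=N_kT_i=qN_k$. Assume only that $[k]!\ne0$. Let $p\in\mathcal H_{k+1}$ be the idempotent $N_k/[k]!$ formed from $T_2,\dots,T_k$. Decomposition into cosets gives
$$N_{k+1}=[k]!\,(1+T_1+T_2T_1+\dots+T_k\cdots T_1)\,p.$$
Multiplying on the left by $p$, we obtain
$$N_{k+1}=[k]!\;p\,(1+[k]T_1)\,p.\tag{5}$$

**A.2. The Hook Schur Functions.** Let $s_\lambda(x|y)$ be the image of $s_\lambda$ under the specialization which sends $\sum_k s_{(1^k)}t^k$ to the right side of (1).

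For $\lambda\in\Gamma_0$, put $\sigma_i=\lambda_i-n$ for $i\le m$, and $\tau_j=\lambda'_j-m$ for $j\le n$. Berele and Regev [BR] proved that
$$s_\lambda(x|y)=s_\sigma(x)\,s_\tau(y)\prod_{i,j}(x_i+y_j).$$
If $\lambda\in\Gamma_1$, all these parts of $\sigma$ and $\tau$ are positive. Pieri's rule then gives $\big(\sum x_i^{-1}\big)s_\sigma=\sum_{\rho\nearrow\sigma}s_\rho$, and likewise for $\tau$. The removable boxes of $\lambda$ are those of $\sigma$ and of $\tau$. Hence
$$\Big(\sum_i x_i^{-1}+\sum_j y_j^{-1}\Big)s_\lambda(x|y)=\sum_{\mu\nearrow\lambda}s_\mu(x|y),\qquad\lambda\in\Gamma_1.\tag{6}$$
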